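\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathscr O}
\newcommand{\DD}{\mathscr D}
\newcommand{\BB}{\mathscr B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of the Derivative Formula for Degenerate Diffusion Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By splitting the control into finitely many adapted processes with random coefficients, we give a short proof of the derivative formula and gradient estimate of Wang and Zhang for degenerate diffusions with non-linear drift. The control is never differentiated in the Malliavin sense, and Meyer's inequalities are not used.
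\end{abstract}

\section{Introduction}

A Bismut formula \cite{B84,EL} writes the gradient of a diffusion semigroup as an expectation in which the test function is not differentiated. When the noise is degenerate, explicit formulae of this kind come from solutions of control problems, see \cite{AT}. Stochastic Hamiltonian systems with a linear degenerate part were treated in \cite{Z,GW}, and the non-linear case by Wang and Zhang \cite{WZ}. Their control has since been carried over to distribution dependent equations \cite{RW} and to equations with jumps \cite{HZ}. The aim of this note is a simpler proof of their main result, \cite[Theorem 1.1]{WZ}.

Let $w_t$ be a Brownian motion on $\R^d$, let $\sigma$ be an invertible $d\times d$-matrix, and let $Z=(Z^{(1)},Z^{(2)})$ with $Z^{(1)}\in C^2(\R^{m+d};\R^m)$ and $Z^{(2)}\in C^1(\R^{m+d};\R^d)$. We study the equation
\begin{equation}\label{E}
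X_t=x+\int_0^tZ(X_s)\dd s+(0,\sigma w_t)
\end{equation}
and the semigroup $P_tf(x)=\E f(X_t)$ on the space $\BB_b(\R^{m+d})$ of bounded measurable functions. The gradients in the two components are denoted by $\nabla^{(1)},\nabla^{(2)}$, and the generator by
$L=\frac12{\rm Tr}(\sigma\sigma^*\nabla^{(2)}\nabla^{(2)})+Z\cdot\nabla$. Our standing assumption is as follows.

\paragraph{(H)} There are constants $C>0$, $l_1\in[0,1]$, $l_2\ge0$ and a $C^2$-function $W\ge1$, tending to infinity at infinity, such that
\begin{enumerate}
\item[(H1)] $LW\le CW$ and $|\nabla^{(2)}W|^2\le CW$;
\item[(H2)] $\|\nabla Z\|\le CW^{l_1}$ and $\|\nabla^2Z^{(1)}\|\le CW^{l_2}$.
\end{enumerate}
In \cite{WZ} the last bound is imposed on $\nabla^2Z^{(2)}$ as well. By (H1), the solution does not explode and $\e^{-Ct}W(X_t)$ is a supermartingale.

Let us recall what we need from the Malliavin calculus. For $T>0$, let $\mathbb P$ be the Wiener measure on $\Omega=\{w\in C([0,T];\R^d):w_0=0\}$, with natural filtration $(\mathscr F_t)$. Let $\HH$ be the Cameron--Martin space, with $\|k\|_\HH^2=\int_0^T|\dot k_t|^2\dd t$. We write $D$ for the Malliavin gradient in $L^2$, $\delta$ for its adjoint, and $D_kF=\la DF,k\ra_\HH$. If $F\in L^2$, $U\in L^2(\Omega;\HH)$ and
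$$r^{-1}\{F(\cdot+rk)-F\}\to\la U,k\ra_\HH\ \text{ in }L^2\text{ as }r\to0,\quad k\in\HH,$$
then $F\in\DD(D)$ and $DF=U$, see \cite{Su}. If $F\in\DD(D)$ and $u\in L^2(\Omega;\HH)$ is adapted, then $Fu\in\DD(\delta)$ and
\begin{equation}\label{prod}
\delta(Fu)=F\int_0^T\la\dot u_t,\mathrm dw_t\ra-D_uF,
\end{equation}
provided that $F\|u\|_\HH$ and the right-hand side are in $L^2$, see \cite[Propositions 1.3.3 and 1.3.11]{N}.

Define the $m\times m$-matrices $K(t,s)$ by
$$\partial_tK(t,s)=\nabla^{(1)}Z^{(1)}(X_t)K(t,s),\qquad K(s,s)=I.$$
With a unit vector $v=(v^{(1)},v^{(2)})\in\R^{m+d}$ and an absolutely continuous $\R^d$-valued process $\alpha$, called the control, we associate
\begin{equation}\label{gh}
\begin{split}
g_t&=K(t,0)v^{(1)}+\int_0^tK(t,s)\nabla^{(2)}Z^{(1)}(X_s)\alpha_s\dd s,\\
h_t&=\int_0^t\sigma^{-1}\big\{\nabla Z^{(2)}(X_s)(g_s,\alpha_s)-\dot\alpha_s\big\}\dd s.
\end{split}
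\end{equation}

\begin{thm}\label{main}
Assume {\bf (H)}, and let a constant $m\times d$-matrix $B_0$ and $\varepsilon\in[0,1)$ satisfy
\begin{equation}\label{B}
\la(\nabla^{(2)}Z^{(1)}-B_0)B_0^*z,z\ra\ge-\varepsilon|B_0^*z|^2,\qquad z\in\R^m.
\end{equation}
Let $\phi\in C^1([0,T])$ vanish at $0$ and $T$ and be positive in between. Let $\xi\in C([0,T])$ be increasing and positive on $(0,T]$. Suppose that for every $x$, almost surely,
\begin{equation}\label{B2}
\int_0^t\phi(s)K(T,s)B_0B_0^*K(T,s)^*\dd s\ge\xi(t)I,\qquad t\in(0,T].
\end{equation}
\begin{enumerate}
\item[$(1)$] For $t\in(0,T]$ the matrix
$Q_t=\int_0^t\phi(s)K(T,s)\nabla^{(2)}Z^{(1)}(X_s)B_0^*K(T,s)^*\dd s$
is invertible, and $\|Q_t^{-1}\|\le\{(1-\varepsilon)\xi(t)\}^{-1}$.

\item[$(2)$] Let $h$ be given by \eqref{gh} for the control
\begin{equation}\label{aa}
\begin{split}
\alpha_t={}&\frac{T-t}Tv^{(2)}
-\frac{\phi(t)B_0^*K(T,t)^*}{\int_0^T\xi(s)^2\dd s}\int_t^T\xi(s)^2Q_s^{-1}K(T,0)v^{(1)}\dd s\\
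&-\phi(t)B_0^*K(T,t)^*Q_T^{-1}\int_0^T\frac{T-s}TK(T,s)\nabla^{(2)}Z^{(1)}(X_s)v^{(2)}\dd s.
\end{split}
\end{equation}
For every $p\ge2$ there is $T_p>0$, independent of $x,v,T,\phi,\xi$ and equal to $\infty$ if $l_1<1$, such that $T<T_p$ implies $h\in\DD(\delta)$, $\E|\delta(h)|^p<\infty$ and
$$\nabla_vP_Tf(x)=\E[f(X_T)\delta(h)],\qquad f\in C_b^1(\R^{m+d}).$$

\item[$(3)$] For every $p>1$ there are $c_1(p),c_2(p)\ge0$, with $c_2(p)=0$ if $l_1=l_2=0$, such that for all $t>0$ and $f\in\BB_b(\R^{m+d})$,
\begin{equation}\label{GG}
|\nabla P_tf|\le c_1(p)(P_t|f|^p)^{1/p}\,
\frac{\sqrt\tau\,\{\tau^2+\xi(\tau)\}\,\e^{c_2(p)W}}{\int_0^\tau\xi(s)^2\dd s},
\qquad\tau=t\wedge T\wedge1.
\end{equation}
The constants can be chosen uniformly over any family of triples $(T,\phi,\xi)$ on which $T$ and $T\|\dot\phi\|_\infty$ are bounded.
\end{enumerate}
\end{thm}

For $t=T$, \eqref{GG} is the estimate of \cite{WZ}. There it is stated for all $T>0$, and the proof takes $\phi(s)=s(T-s)/T^2$, for which $T\|\dot\phi\|_\infty=1$. This uniform version is (3) for the family of horizons $T\wedge1$. Assertion (3) also allows one pair $(\phi,\xi)$ to be kept fixed while the time varies.

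The proof in \cite{WZ} bounds a Sobolev norm of $h$. It needs moments of the Malliavin derivatives of $X,K,Q^{-1},\alpha,\dot\alpha,g$ and $\dot h$, and then the $L^p$-continuity of $\delta$, which rests on Meyer's inequalities. We use instead that $K(T,0)$ cancels from \eqref{aa}. After this cancellation the control depends on the future only through one finite-dimensional random vector, so \eqref{prod} expresses $\delta(h)$ by It\^o integrals. All that is left is to differentiate this vector. The estimates are pathwise, up to powers of a single random variable whose moments are bounded once. They also give the power $\tau^2$ in \eqref{GG}, whereas the last display of the proof in \cite{WZ} contains only the power $3/2$.

The control \eqref{aa}, the identity $D_hX_T=\nabla_vX_T$ and the short argument for (1) are due to \cite{WZ}, and are reproved here. Factoring out the terminal value of the linearized flow is the classical passage to the reduced Malliavin matrix, see \cite{B81} and \cite[\S2.3]{N}. The closest earlier use of \eqref{prod} is Wang's formula for Gruschin type semigroups \cite{W}. The exponential supermartingale in Lemma \ref{L1} is standard, cf.\ \cite{Z} and \cite[\S2.2]{CHJ}, and the non-explosion argument in Lemma \ref{L2} follows an idea of Li \cite{Li}.

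Section 2 gives a derivative formula for controls with finitely many anticipating coefficients. Theorem \ref{main} is deduced from it in Section 3. Section 4 comments on the form of \eqref{GG} and is not needed for the proof.

\section{A General Result}

Assume {\bf (H)} and fix $\kappa\ge1$. In this section the time interval is $[0,\tau]$, where $0<\tau\le\kappa$. Constants may change from line to line. They may depend on $\kappa$, on the data in {\bf (H)} and \eqref{B}, and on the orders of the moments considered, but not on $x,v,\tau,T,\phi,\xi$. Throughout, $\tau_0$ is a positive constant \emph{equal to $\infty$ if $l_1<1$}, and $c_2$ is a non-negative constant \emph{equal to $0$ if $l_1=l_2=0$}. Put
$$S=\sup_{t\le\tau}W(X_t),\qquad R=S^{l_2}\exp[S^{l_1}].$$

\begin{lem}\label{L1}
For every $N\ge1$ there are constants such that $\E R^N\le c_1\e^{c_2W(x)}$ for $\tau<\tau_0$.
\end{lem}

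\begin{proof}
If $l_1=l_2=0$ then $R=\e$. Otherwise let $\lambda_t=3N\e^{-\theta t}$ with $\theta=C+\frac32NC\|\sigma\|^2$. By (H1),
$$(\partial_t+L)\e^{\lambda_tW}\le\lambda_tW\e^{\lambda_tW}\big(-\theta+C+\tfrac12\lambda_tC\|\sigma\|^2\big)\le0.$$
So $\e^{\lambda_tW(X_t)}$ is a positive supermartingale, and the maximal inequality gives
$\mathbb P(S\ge r)\le\e^{3NW(x)-\lambda_\tau r}$. Integrate this against $\mathrm d(r^{Nl_2}\exp[Nr^{l_1}])$. If $l_1<1$, use $\lambda_\tau\ge\lambda_\kappa>0$. If $l_1=1$, use $\lambda_\tau\ge3N/\e>N$ for $\tau<\tau_0:=1/\theta$.
\end{proof}

As the noise is additive, \eqref{E} is an ordinary integral equation with parameter $(x,w)$. The set $\OO\subset\R^{m+d}\times\Omega$ of parameters for which it is solvable on $[0,\tau]$ is open. The map $X:\OO\to C([0,\tau];\R^{m+d})$ is $C^1$, and $\|X\|_\infty\to\infty$ at the boundary of $\OO$. For functions on $\OO$ we use $\nabla_v$ and $D_k$ for the pathwise derivatives in $x$ and $w$. Then $Y=\nabla_vX+D_kX$ is the unique solution of
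\begin{equation}\label{var}
\dot Y_t=\nabla Z(X_t)Y_t+(0,\sigma\dot k_t),\qquad Y_0=v.
\end{equation}

We write $U\lesssim V$ if $U\le cR^NV$ on $\OO$ for some constants $c,N$. By (H2) and Gronwall's lemma, for $t\le\tau$,
\begin{equation}\label{basic}
\begin{gathered}
\|\nabla Z(X_t)\|+\|\nabla^2Z^{(1)}(X_t)\|+\exp\int_0^\tau\|\nabla Z(X_s)\|\dd s\lesssim1,\\
|\nabla_vX_t|\lesssim|v|,\qquad|D_kX_t|\lesssim\sqrt\tau\,\|k\|_\HH.
\end{gathered}
\end{equation}
The next lemma is the routine check that pathwise derivatives are also derivatives in $L^2$.

\begin{lem}\label{L2}
For every $N\ge1$ there is $\tau_0$ such that the following holds for $\tau<\tau_0$. Let $F\in C^1(\OO)$, $v\in\R^{m+d}$ and $k\in\HH$, and let $R^{-N}|\nabla_vF+D_kF|$ be bounded. Then for every $x$,
$$r^{-1}\{F(x+rv,w+rk)-F(x,w)\}\to\nabla_vF+D_kF\ \text{ in }L^2\text{ as }r\to0.$$
\end{lem}

\begin{proof}
Let $z_r=(x+rv,w+rk)$, $|r|\le1$. After enlarging $N$, the $r$-derivatives of $F(z_r)$ and $X(z_r)$ are bounded by a multiple of $R(z_r)^N$. By the Cameron--Martin theorem, Schwarz's inequality and Lemma \ref{L1}, $\sup_{|r|\le1}\E R(z_r)^{3N}<\infty$. In particular $\int_{-1}^1R(z_r)^N\dd r<\infty$ a.s. Hence $X(z_r)$ stays bounded as $r$ moves away from $0$, so that a.s.\ the whole segment lies in $\OO$. The difference quotients are therefore averages of derivatives. They are bounded in $L^3$ and converge a.s., hence in $L^2$.
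\end{proof}

\begin{thm}\label{T2}
Let $|v|=1$ and $\alpha_t=(1-t/\tau)v^{(2)}+\Phi_tF$, where $F\in C^1(\OO;\R^{2m})$ and $\Phi$ is an adapted, absolutely continuous process of $d\times2m$-matrices with $\Phi_0=0$. Suppose that $\alpha_\tau=0$, $g_\tau=0$ and, for some number $\gamma>0$,
\begin{equation}\label{hyp}
\|\dot\Phi_t\|\lesssim1/\tau,\qquad1+|F_i|+\|DF_i\|_\HH\lesssim\gamma,\quad1\le i\le2m.
\end{equation}
Then for every $q\ge2$ there are constants, depending also on those implicit in \eqref{hyp}, such that for $\tau<\tau_0$ we have $h\in\DD(\delta)$ and
$$\|\delta(h)\|_{L^q}\le c_1\e^{c_2W(x)}\frac\gamma{\sqrt\tau},\qquad
\nabla_vP_\tau f(x)=\E[f(X_\tau)\delta(h)],\quad f\in C_b^1(\R^{m+d}).$$
\end{thm}

\begin{proof}
In \eqref{gh}, $h$ is linear in $(v^{(1)},\alpha)$. So $h=h^0+\sum_{i=1}^{2m}F_ih^i$, where $h^0$ corresponds to $(v^{(1)},(1-t/\tau)v^{(2)})$ and $h^i$ to $(0,\Phi^i)$, with $\Phi^i$ the $i$-th column of $\Phi$. All the $h^i$ are adapted. By \eqref{basic} and \eqref{hyp}, $|\dot h^i_t|\lesssim1/\tau$, and so $\|h^i\|_\HH\lesssim\tau^{-1/2}$. By Lemmas \ref{L1} and \ref{L2}, $F_i\in\DD(D)$. Setting $F_0=1$, we have
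$$\bigg|F_i\int_0^\tau\la\dot h^i_t,\mathrm dw_t\ra-D_{h^i}F_i\bigg|
\lesssim\gamma\,\bigg|\int_0^\tau\la\dot h^i_t,\mathrm dw_t\ra\bigg|+\frac\gamma{\sqrt\tau},\qquad0\le i\le2m.$$
By the Schwarz and Burkholder inequalities and Lemma \ref{L1}, the left-hand side has $L^q$-norm at most $c_1\e^{c_2W(x)}\gamma/\sqrt\tau$, and so does $F_i\|h^i\|_\HH$. Now \eqref{prod} gives $h\in\DD(\delta)$ and the bound on $\delta(h)$.

Next, \eqref{gh} says that $(g,\alpha)$ solves \eqref{var} with $k=-h$. As it vanishes at time $\tau$, we get $\nabla_vX_\tau=D_hX_\tau$. By Lemma \ref{L2} applied to $f(X_\tau)$,
\[\nabla_vP_\tau f=\E\nabla_v\{f(X_\tau)\}=\E D_h\{f(X_\tau)\}=\E[f(X_\tau)\delta(h)].\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Assertion (1) holds because, by \eqref{B} and \eqref{B2},
$$\la Q_tz,z\ra\ge(1-\varepsilon)\int_0^t\phi(s)|B_0^*K(T,s)^*z|^2\dd s\ge(1-\varepsilon)\xi(t)|z|^2.$$
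For (2) and (3), note that dividing $\phi$ and $\xi$ by a number $\rho\ge1$ preserves \eqref{B2} and \eqref{aa}, and multiplies the quotient in \eqref{GG} by at most $\rho^2$. So we may assume that $|\dot\phi|\le1/T$, and then $0\le\phi\le1$. Let $0<\tau\le T\le\kappa$. We shall apply Theorem \ref{T2} with
$$\gamma=\frac{\tau\{\tau^2+\xi(\tau)\}}{\int_0^\tau\xi(s)^2\dd s}.$$

\paragraph{(a) The control.} Let $J_t=K(t,0)^{-1}$, so that $J_tK(t,s)=J_s$. The processes
\begin{gather*}
G_t=J_t\nabla^{(2)}Z^{(1)}(X_t),\qquad\beta_t=\phi(t)B_0^*J_t^*,\\
M_t=\int_0^tG_s\beta_s\dd s=J_TQ_tJ_T^*,\qquad
\Theta_t=\frac{\int_0^t\xi(s)^2M_s^{-1}\dd s}{\int_0^\tau\xi(s)^2\dd s}
\end{gather*}
are adapted. Put $y=\int_0^\tau(1-t/\tau)G_tv^{(2)}\dd t$ and
\begin{equation}\label{ctrl}
\alpha_t=(1-t/\tau)v^{(2)}-\beta_t(\Theta_\tau-\Theta_t)a-\beta_tM_\tau^{-1}b,
\end{equation}
where either
$$\text{(i)}\ \ \tau=T,\ (a,b)=(v^{(1)},y),\qquad\text{or}\qquad
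\text{(ii)}\ \ \tau\le T,\ (a,b)=(v^{(1)}+y,0).$$
Since $K(T,t)^*Q_s^{-1}K(T,r)=J_t^*M_s^{-1}J_r$, case (i) is exactly the control \eqref{aa}. In both cases $\alpha_\tau=0$. Moreover, integration by parts gives
$\int_0^\tau\dot M_t(\Theta_\tau-\Theta_t)\dd t=\int_0^\tau M_t\dot\Theta_t\dd t=I$, so that
$$J_\tau g_\tau=v^{(1)}+\int_0^\tau G_t\alpha_t\dd t=v^{(1)}+y-a-b=0.$$
Finally, \eqref{ctrl} has the form required in Theorem \ref{T2}, with
$$\Phi_t=\big(\gamma^{-1}\beta_t\Theta_t,\ -\beta_t\big),\qquad
F=\begin{pmatrix}\gamma a\\ \Theta_\tau a+M_\tau^{-1}b\end{pmatrix}.$$

\paragraph{(b) Verification of \eqref{hyp}.} Let $0<s\le\tau$. By (1) and (H2), almost surely
$$\log\big\{(1-\varepsilon)\xi(s)\|M_s^{-1}\|\big\}\le2\log\|K(T,0)\|\le2C\int_0^TW(X_t)^{l_1}\dd t.$$
The left-hand side is $\mathscr F_\tau$-measurable. As $\e^{-Ct}W(X_t)$ is a supermartingale and $l_1\le1$, the conditional expectation of the right-hand side given $\mathscr F_\tau$ is at most $2C\kappa\e^{C\kappa}S^{l_1}$. Hence
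\begin{equation}\label{M}
\|M_s^{-1}\|\lesssim1/\xi(s).
\end{equation}
This holds on all of $\OO$ by continuity, because $\mathbb P$ has full support. Since $Z^{(1)}\in C^2$, the processes $J,G,\beta,M$ are $C^1$ on $\OO$. By \eqref{M}, the differential of $\xi(s)^2M_s^{-1}$ is locally bounded uniformly in $s$, so $\Theta_\tau$ and $F$ are $C^1$ as well.

Let a prime denote $D_k$, where $\|k\|_\HH=1$. From $\dot J_t=-J_t\nabla^{(1)}Z^{(1)}(X_t)$, \eqref{basic} and Gronwall's lemma we get $\|J_t\|+\|\dot J_t\|\lesssim1$ and $\|J_t'\|\lesssim\tau^{3/2}$. Therefore
\begin{equation}\label{Gb}
\|G_t\|+\|\beta_t\|+\tau\|\dot\beta_t\|+|y|+|y'|\lesssim1,\qquad
\|G_t'\|\lesssim\sqrt\tau,\qquad\|\beta_t'\|\lesssim\tau^{3/2}.
\end{equation}
Let $z=M_s^{-1}u$ for a unit vector $u$. By \eqref{B}, $\phi^2\le\phi$ and \eqref{M},
$$(1-\varepsilon)\int_0^s|\beta_tz|^2\dd t\le\la M_sz,z\ra\le|z|\lesssim1/\xi(s).$$
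So Schwarz's inequality yields
\begin{equation}\label{key}
|M_s'z|\le\int_0^s\big(|G_t'\beta_tz|+|G_t\beta_t'z|\big)\dd t
\lesssim\frac\tau{\sqrt{\xi(s)}}+\frac{\tau^{5/2}}{\xi(s)}\lesssim1+\frac{\tau^2}{\xi(s)}.
\end{equation}
Since $(M_s^{-1})'u=-M_s^{-1}M_s'z$ and $\xi$ is increasing, we obtain
$$\xi(s)^2\big\{\|M_s^{-1}\|+\|(M_s^{-1})'\|\big\}\lesssim\tau^2+\xi(\tau).$$
Together with $\int_0^\tau\xi(s)^2\dd s\le\tau\xi(\tau)^2$, this shows that
$$\tau\|\dot\Theta_t\|+\|\Theta_t\|+\|\Theta_\tau'\|+\|M_\tau^{-1}\|+\|(M_\tau^{-1})'\|\lesssim\gamma,$$
and in particular $1\le\|M_\tau\|\,\|M_\tau^{-1}\|\lesssim\gamma$. These bounds and \eqref{Gb} give \eqref{hyp}.

\paragraph{(c) Conclusion.} Assertion (2) is Theorem \ref{T2} in case (i) with $q=p$. If $l_1<1$ take $\kappa=T\vee1$; if $l_1=1$ take $\kappa=1$ and $T_p=\tau_0\wedge1$.

For (3), let $\kappa\ge1$ bound the horizons in the family, and use case (ii) with $q=2\vee\frac p{p-1}$. If $\tau\le T$ and $\tau<\tau_0$, H\"older's inequality gives
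\begin{equation}\label{fin}
|\nabla P_tf|\le c_1\e^{c_2W}\frac\gamma{\sqrt\tau}\,(P_t|f|^p)^{1/p}
\end{equation}
for $t=\tau$ and $f\in C_b^1$. In particular, the law of $X_\tau$ is continuous in $x$ in total variation. Given $f\in\BB_b$, choose uniformly bounded $f_j\in C_b^1$ such that $P_\tau|f_j-f|^p\to0$ on a countable dense set, and hence locally uniformly. By \eqref{fin} the gradients $\nabla P_\tau f_j$ converge locally uniformly, so \eqref{fin} holds for $f$. Applying it to $P_{t-\tau}f$ and using Jensen's inequality, we get \eqref{fin} for all $t\ge\tau$. This is \eqref{GG} whenever $t\wedge T\wedge1<\tau_0$.

There remains the case $l_1=1$ and $\tau=t\wedge T\wedge1\ge\tau_0$. Use \eqref{fin} with $\tau_0/2$ in place of $\tau$, for one fixed triple of the family with $T\ge\tau_0$. It gives $|\nabla P_tf|\le c\,\e^{c_2W}(P_t|f|^p)^{1/p}$ for some $c$ and all $t\ge\tau_0$. Since $\gamma/\sqrt\tau\ge\gamma$, it suffices to bound the number $\gamma$ below by a positive constant. For this, evaluate $1\lesssim\gamma$ at $x=0$ on the event $\{S\le2\e^{C\kappa}W(0)\}$, which has probability at least $1/2$ by the maximal inequality. \qed

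\section{Two Remarks on the Gradient Estimate}

\subsection{Uniformity of the constants}

Neither restriction on the family in Theorem \ref{main}(3) can be dropped. First, multiplying $\phi$ and $\xi$ by a large number makes the quotient in \eqref{GG} arbitrarily small. Second, let $m=d=\sigma=B_0=1$ and $Z(x)=(x^{(1)}+x^{(2)},0)$. For $\phi(s)=s(T-s)/T^2$ and $\xi(t)=\int_0^t\phi(s)\e^{2(T-s)}\dd s$, the quotient with $\tau=1$ tends to $0$ as $T\to\infty$. However,
$$\e^{-T}X_T^{(1)}=x^{(1)}+(1-\e^{-T})x^{(2)}+\int_0^T\e^{-s}w_s\dd s$$
is Gaussian with variance tending to $1/2$. So $\nabla^{(1)}P_Tf(0)\to\pi^{-1/2}$ for $f=1_{\{x^{(1)}>0\}}$.

\subsection{The power of the time}

The applications in \cite[\S4]{WZ} use, for $T\le1$, functions $\xi(t)$ comparable to $t^{2k+2}/T$, where $k\ge0$ is the index in Kalman's rank condition. For these, \eqref{GG} gives the rate $T^{-3/2}$ if $k=0$ and $T^{-4k-1/2}$ if $k\ge1$, as stated there. The second rate needs the power $\tau^2$, which comes from the use of \eqref{B} in \eqref{key}. The direct bound $\|M_s'\|\lesssim\tau^{3/2}$ would give only $T^{-4k-1}$.

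\end{document}
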